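# An elementary proof of the $p'$-degree sum inequality and its equality case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a Sylow $p$-subgroup of a finite group $G$. The sum of the squares of the irreducible character degrees of $G$ prime to $p$ is at least $|N_G(P):P'|$, with equality exactly when $N_G(P)$ has a normal complement. Hung, Martínez and Navarro proved this for $p=2$, and Law proved it for all $p$. We give a one-page proof of the whole statement, for all $p$, by elementary character theory. It uses no case of the McKay conjecture, no transfer, and no quoted normal complement theorem.

## 1. Introduction

Throughout, $G$ is a finite group, $p$ is a prime, $P$ is a Sylow $p$-subgroup of $G$, and $N=N_G(P)$. For a finite group $H$, let $\mathrm{Irr}_{p'}(H)$ be the set of its irreducible complex characters of degree prime to $p$, and put
$$s(H)=\sum_{\chi\in \mathrm{Irr}_{p'}(H)}\chi(1)^2 .$$
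A *normal complement* to $N$ is a subgroup $K\trianglelefteq G$ with $KN=G$ and $K\cap N=1$.

**Theorem 1.** *We have $s(G)\ge |N:P'|$, with equality if and only if $N$ has a normal complement in $G$.*

### Previous proofs

Hung, Martínez and Navarro stated Theorem 1 as their Conjecture A and proved it for $p=2$ [HMN, Theorem B]. They deduced it from the case $p=2$ of Giannelli's refinement [G] of the McKay conjecture, which they proved using the classification of finite simple groups. For the equality case they used the following *extension criterion* [HMN, Theorem C]:

> Every character in $\mathrm{Irr}_{p'}(N)$ extends to $G$ if and only if $N$ has a normal complement.

They proved this criterion by induction on a relative version [HMN, Theorem 2.6]. That argument uses character triples, characters under coprime action, the relative McKay theorem for $p$-solvable groups, and the normal $p$-complement theorems of Burnside and Tate.

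Law [L] then proved Theorem 1 for every prime, by the simplest earlier argument that I know. Law's proof of the inequality is elementary. For the equality case it quotes both [HMN, Theorem 2.6] and the McKay theorem of Cabanes and Späth [CS].

The extension criterion goes back to Berkovich [B], who refined a theorem of Isaacs [I2]; see the introduction of [CB]. It has a much shorter proof than the one in [HMN], but that proof still passes through the theorems of Burnside and Tate (see Section 4).

### What is new

The new contribution is the proof of the equality case, in both directions.

- **Equality gives a complement, without the extension criterion.** The earlier proofs use equality only to show that characters of $N$ extend to $G$. We keep the numerical equality and observe that it descends to the subgroup generated by the $p$-elements of $G$. In that subgroup, it says at once that $P$ is self-normalizing and that every irreducible character of $p'$-degree is linear. A count modulo $p$ then produces the complement. Neither Burnside's theorem nor Tate's is needed.
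- **A complement gives equality, without the McKay theorem.** One congruence suffices.

There is no induction on the group order and no division into cases.

Three ideas are borrowed. Step 2 below is a compressed form of Law's argument. The count ending Step 3 is the one in the standard proof of Thompson's theorem on character degrees ([Th], [I1, Corollary 12.2]). The congruence in Step 4 is the familiar orbit count behind the Glauberman correspondence. All three are carried out in full here.

We do not reprove Giannelli's conjecture for $p=2$ or the relative statements in [HMN]. Theorem 1 does not need them.

## 2. Proof of Theorem 1

Besides Sylow theory and basic character theory, we use two textbook facts [I1, Corollaries 11.29 and 6.28]. Both are proved in Section 3. Let $M$ be a normal subgroup of a finite group $H$, and let $\theta\in\mathrm{Irr}(M)$.

**(A)** *If $\chi\in\mathrm{Irr}(H)$ lies over $\theta$, then $\chi(1)/\theta(1)$ is an integer dividing $|H:M|$.*

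**(B)** *If $H/M$ is a $p$-group, $\theta$ is $H$-invariant, and $p\nmid\theta(1)\,|M:M'|$, then $\theta$ extends to $H$.*

### Step 1. If $M\trianglelefteq H$ has index prime to $p$, then $s(H)=|H:M|\,s(M)$.

By (A), when $\chi\in\mathrm{Irr}(H)$ lies over $\theta\in\mathrm{Irr}(M)$, one of them has $p'$-degree if and only if the other does. So Frobenius reciprocity gives
$$s(H)=\sum_{\chi\in\mathrm{Irr}_{p'}(H)}\ \sum_{\theta\in\mathrm{Irr}_{p'}(M)}\chi(1)\,[\chi_M,\theta]\,\theta(1)=\sum_{\theta\in\mathrm{Irr}_{p'}(M)}\theta^H(1)\,\theta(1)=|H:M|\,s(M).$$
In particular, since $\mathrm{Irr}_{p'}(P)$ consists of the linear characters of $P$,
$$s(N)=|N:P|\,s(P)=|N:P'|.$$

### Step 2. The inequality.

If $\psi\in\mathrm{Irr}_{p'}(N)$, then $\psi^G$ has $p'$-degree, so $\psi$ lies under some $\chi\in\mathrm{Irr}_{p'}(G)$. This gives the second inequality in
$$s(G)=\sum_{\chi\in\mathrm{Irr}_{p'}(G)}\Big(\sum_{\psi\in\mathrm{Irr}(N)}[\chi_N,\psi]\,\psi(1)\Big)^2\ \ge \sum_{\chi\in\mathrm{Irr}_{p'}(G)}\ \sum_{\psi\in\mathrm{Irr}(N)}[\chi_N,\psi]\,\psi(1)^2\ \ge\ s(N).$$
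The first holds because the square of a sum of positive numbers is at least the sum of their squares, strictly so if there is more than one summand. Thus $s(G)\ge|N:P'|$, and equality implies:

$(*)$ *Every $\chi\in\mathrm{Irr}_{p'}(G)$ restricts irreducibly to $N$. Consequently, every $\psi\in\mathrm{Irr}_{p'}(N)$ extends to $G$.*

### Step 3. Equality gives a normal complement.

Suppose that $s(G)=|N:P'|$. Let $Y\trianglelefteq G$ be the subgroup generated by all $p$-elements of $G$. By Sylow's theorem, $Y$ is generated by the $Y$-conjugates of $P$. The Frattini argument gives $G=YN$, so $|G:Y|=|N:N_Y(P)|$. By Step 1,
$$s(Y)=\frac{s(G)}{|G:Y|}=|N_Y(P):P'|.$$
Hence $(*)$ holds for $Y$ and its Sylow normalizer $N_Y(P)$.

Every $\psi\in\mathrm{Irr}(N_Y(P)/P)$ has $p'$-degree, so it extends to $Y$. The kernel of the extension is a normal subgroup of $Y$ containing $P$, so it is all of $Y$. Thus $\psi$ is trivial, and therefore
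$$N_Y(P)=P.$$
Now $(*)$ says that every character in $\mathrm{Irr}_{p'}(Y)$ restricts irreducibly to the $p$-group $P$. So *every character in $\mathrm{Irr}_{p'}(Y)$ is linear*.

Let $K=O^p(Y)$ be the smallest normal subgroup of $Y$ with a $p$-group as quotient. Then $K\trianglelefteq G$ and $Y=KP$, and minimality gives $p\nmid|K:K'|$. Also $K\le Y'$, because the abelian group $Y/Y'$ is generated by $p$-elements.

If $\theta\in\mathrm{Irr}_{p'}(K)$ is $P$-invariant, then it extends to $Y$ by (B). The extension is linear and $K\le Y'$, so $\theta=1_K$. Thus every nontrivial irreducible character of $K$ has its degree or the length of its $P$-orbit divisible by $p$. It follows that
$$|K|=\sum_{\theta\in\mathrm{Irr}(K)}\theta(1)^2\equiv 1\pmod p .$$
Therefore $K\cap N=K\cap N_Y(P)=K\cap P=1$, while $KN=YN=G$.

### Step 4. A normal complement gives equality.

Let $K$ be any normal complement to $N$. Then $C_K(P)\le K\cap N=1$, so every orbit of $P$ acting by conjugation on $K\setminus\{1\}$ has length divisible by $p$. Each $\chi\in\mathrm{Irr}_{p'}(G)$ is constant on these orbits, so
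$$|K|\,[\chi_K,1_K]=\sum_{k\in K}\chi(k)\equiv\chi(1)\not\equiv 0\pmod p .$$
The congruence holds in the ring of algebraic integers, and hence in $\mathbb Z$, since both sides are rational integers.

So $K$ fixes a nonzero vector in a module affording $\chi$. The $K$-fixed vectors form a $G$-submodule, whence $K\le\ker\chi$. As $G/K\cong N$, we obtain
$$s(G)=s(G/K)=s(N)=|N:P'|. \qquad\blacksquare$$

**Remark.** The count in Step 3 establishes a special case of Theorem 1, so any proof of the theorem must establish it in some way. Indeed, suppose that $G$ is generated by $p$-elements and that every character in $\mathrm{Irr}_{p'}(G)$ is linear. Then $s(G)=|G:G'|\le|P:P'|$. Theorem 1 forces $N=P$ and gives a normal $p$-complement. This is Thompson's theorem for such groups.

## 3. Proofs of the two textbook facts

To show that no difficulty is hidden in (A) and (B), we derive both from one classical construction, going back to Schur and Clifford.

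Suppose that $\theta\in\mathrm{Irr}(M)$ is $H$-invariant and is afforded by $\rho\colon M\to\mathrm{GL}(U)$. Put $d=\theta(1)$ and $m=|M:M'|$. Let $E$ be the group of pairs $(h,T)\in H\times\mathrm{GL}(U)$ such that
$$(\det T)^m=1\qquad\text{and}\qquad T\rho(x)T^{-1}=\rho(hxh^{-1})\quad\text{for all }x\in M .$$
The projection $E\to H$ is onto: invariance gives a $T$ satisfying the second condition, and rescaling gives the first. By Schur's lemma, its kernel is the central subgroup
$$Z=\{(1,\zeta\,\mathrm{id}_U):\zeta^{dm}=1\},$$
of order $dm$. The graph $\Gamma=\{(x,\rho(x)):x\in M\}$ is a normal subgroup of $E$, with $\Gamma\cap Z=1$ and $|E:\Gamma|=dm\,|H:M|$.

**Proof of (B).** Let $S/\Gamma$ be a Sylow $p$-subgroup of $E/\Gamma$. Since $p\nmid dm$ and $H/M$ is a $p$-group, we have $|S|=|H|$ and $S\cap Z=1$. So $S$ projects isomorphically onto $H$. It is therefore the graph of a representation of $H$, which extends $\rho$ because $\Gamma\le S$. $\square$

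**Proof of (A).** By the Clifford correspondence [I1, Theorem 6.11], $\chi$ is induced from an irreducible character of the stabilizer of $\theta$ lying over $\theta$. So we may assume that $\theta$ is $H$-invariant.

Let $V$ afford $\chi$. The group $E$ acts on $W=\mathrm{Hom}_M(U,V)$ by $(h,T)f=h\circ f\circ T^{-1}$, and $\Gamma$ acts trivially. Since $V$ restricted to $M$ is a sum of copies of $U$, evaluation $W\otimes U\to V$ is an isomorphism of $E$-modules. Hence $W$ is an irreducible $E/\Gamma$-module of dimension $\chi(1)/\theta(1)$.

An irreducible degree divides the index of any central subgroup [I1, Theorem 3.12]. So $\chi(1)/\theta(1)$ divides $|E:Z\Gamma|=|H:M|$. $\square$

## 4. Appendix: the extension criterion

This section is not used above. It is included so that both theorems stated in the introduction of [HMN] are proved here. I claim no novelty for it: the use of normal closures follows Berkovich [B], and the last paragraph is the standard character proof [I1, Theorem 6.31] of Tate's theorem [Ta].

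We quote Burnside's theorem [I3, Theorem 5.13]: a finite group whose Sylow $p$-subgroup is central in its normalizer has a normal $p$-complement.

**Theorem 2** ([B]; [HMN, Theorem C]). *Every character in $\mathrm{Irr}_{p'}(N)$ extends to $G$ if and only if $N$ has a normal complement in $G$.*

*Proof.* If $K$ is a normal complement, every character of $N$ extends through the map $G\to G/K\cong N$.

Conversely, suppose that all characters in $\mathrm{Irr}_{p'}(N)$ extend. By (A), these include all irreducible characters of $N/P'$. So, for $X=P$ and for $X=P'$, the regular character of $N/X$ extends to a character of $G$, whose kernel meets $N$ in $X$. The normal closures $Y$ of $P$ and $L$ of $P'$ in $G$ therefore satisfy
$$Y\cap N=P,\qquad L\cap N=P'.$$
Sylow normalizers map onto Sylow normalizers in quotients, so $PL/L$ is an abelian self-normalizing Sylow $p$-subgroup of $Y/L$. By Burnside's theorem, $Y/L$ has a normal $p$-complement. Put $K=O^p(Y)$ and $Q=K\cap P$. Then $KL/L$ is a $p'$-group, so $Q\le L\cap P=P'$. Since $KN=YN=G$ and $K\cap N=Q$, it remains to show that $Q=1$.

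Suppose not. Then $[Q,P]<Q$, so $Q$ has a $P$-invariant linear character $\mu\ne1_Q$. The number
$$|K:Q|=\mu^K(1)=\sum_{\theta\in\mathrm{Irr}(K)}[\theta_Q,\mu]\,\theta(1)$$
is prime to $p$, and the summands are constant on $P$-orbits. So some $P$-invariant $\theta$ has $p\nmid[\theta_Q,\mu]\,\theta(1)$. By (B), $\theta$ is afforded by the restriction of a $Y$-module. The $\mu$-eigenspace of $Q$ in this module is a $P$-module of dimension $[\theta_Q,\mu]$, which is prime to $p$, so it has a one-dimensional $P$-submodule. Thus $\mu$ extends to a linear character of $P$. Since $Q\le P'$, this forces $\mu=1_Q$, a contradiction. $\square$
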